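\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\begin{center}
{\Large\bf Momentum space scalar amplitudes in AdS\\[4pt] beyond one loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an algorithm that performs all integrations, radial and loop, for an infinite class of momentum space Witten diagrams in even-dimensional Anti-de Sitter space. The class consists of trees whose edges are arbitrary series-parallel graphs, with conformally coupled external legs and internal scalars of any integer dimension $\Delta\ge (d+1)/2$. We prove that, after AdS invariant renormalization, every such diagram is a multiple polylogarithm with letters linear in the energies, at any loop order and multiplicity. We then show that the two-loop vertex correction in AdS$_4$, which lies outside this class, equals the exchange of an elementary kernel. This gives the complete two-loop four point function of conformally coupled $\phi^4$ theory in closed form, with weight four and seven letters per channel.
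\end{abstract}

\tableofcontents

\section{Introduction}

Much of the progress on flat space scattering amplitudes has come from knowing which functions appear at loop level and having algorithms that produce them. Holographic correlators in momentum space are close relatives of these amplitudes, and they also determine the wavefunction of de Sitter space \cite{Maldacena,Raju}. Their loop corrections are far less understood. Radial momentum is not conserved, so the integrands contain square roots of the loop momenta, and the simplest regulators break the AdS isometries.

Albayrak, Chowdhury and Kharel \cite{ACK} showed that the radial integrals of conformally coupled scalars in AdS can be done with the combinatorial algorithm of \cite{ABP}. Their method leaves one energy integral for each non-conformal vertex, as well as all integrals over loop momenta. They carried out the latter for one-loop bubbles, using a hard cutoff.

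The energy integrals at fixed loop momenta are now well understood \cite{Hillman,flow,Ferro,MPR}. Less is known after loop integration. Several one- and two-loop Witten diagrams were evaluated in \cite{CS}, and the simpler de Sitter in-in correlators were studied to two loops in \cite{CLMSV}. The one-loop triangle is dilogarithmic, although its master integrals are elliptic, while the box is not polylogarithmic \cite{Benincasa,MS}; see \cite{PW,HMY} for the in-in triangle. The work closest to ours concerns bananas, in which several lines join the same two vertices, and necklaces, which are chains of bubbles. A banana reduces to one integral over the invariant distance, and the conformally coupled bubble and sunset are known in closed form \cite{McCune}. Trees of bananas obey first order differential equations \cite{WY}. Necklaces have spectral representations \cite{spectral,BCM}, and their in-in versions were computed with invariant regulators in \cite{NS}. The full four point function of $\phi^4$ theory in AdS$_4$ is, to our knowledge, available only through one loop \cite{BSS,HSSV}.

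In this paper we obtain two results. The first is an algorithm that removes all of the remaining integrations for any tree whose edges are series-parallel graphs. It works in every AdS$_{d+1}$ with odd $d\ge3$, for arbitrary polynomial vertices, and for an infinite tower of internal masses which includes the massless minimally coupled scalar. It proves that all these diagrams are multiple polylogarithms. Trees of bananas are a special case, and our class also allows chains and self-energies to be nested inside loops to any depth. The second result is the complete two-loop four point function of conformally coupled $\phi^4$ theory in AdS$_4$, given in \eqref{eq:W4}--\eqref{eq:Wcone}. The obstacle here is the vertex correction, or ice-cream cone, which we convert exactly into a diagram that the algorithm can handle.

Section~\ref{sec:prelim} sets up the diagrams and collects the known tools that we use. In section~\ref{sec:alg} we derive the algorithm and illustrate it with necklaces. Section~\ref{sec:two} treats the two-loop four point function, and we close with the limits of the method and some open questions.

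\section{Preliminaries}
\label{sec:prelim}

\subsection{Scalars and invariant kernels}

We work in Euclidean AdS$_{d+1}$ with $d=2m+1\ge3$, points $X=(z,\bm r)$ and metric $(dz^2+d\bm r^2)/z^2$. The separation of two points is described by
\begin{equation}
\xi=\frac{z^2+z'^2+|\bm r-\bm r'|^2}{2zz'},\qquad
a=\frac{\xi+1}{2},\qquad b=\frac{\xi-1}{2},\qquad q=\log\frac ab .
\end{equation}
Let $\cD=\square+m(m+1)$. An internal line carries a scalar of dimension $\Delta=m+1+l$ with $l=0,1,2,\dots$, whose propagator obeys $\big(l(l+1)-\cD\big)G_l=\delta$. The conformally coupled scalar has $l=0$, and the massless minimally coupled one has $l=m$. Vertices contain no derivatives. External legs are conformally coupled, with bulk to boundary propagator $z^me^{-kz+i\bm k\cdot\bm r}$ and $k=|\bm k|$.

A \emph{block} is a graph with two end points that is built from single lines by repeatedly joining two blocks in series or in parallel. Its value is a \emph{kernel}, by which we mean an AdS invariant distribution $F(X,X')$. In series, kernels are convolved. In parallel, they are multiplied at $X\neq X'$, and the product is extended to $X=X'$ as an invariant distribution. This extension is the renormalization. An invariant distribution supported at $X=X'$ is a polynomial in $\cD$ acting on $\delta$ \cite{Helgason}, so two extensions differ by local counterterms. We allow any choice.\footnote{Invariant short distance regulators in AdS are discussed in \cite{BSS,Banados}. Tadpoles are constants by homogeneity and only shift couplings and masses.}

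A \emph{tree of blocks} is a tree with at least one edge, in which each edge is replaced by a block and external legs are attached to the vertices of the tree. If $n_v$ legs and $c_v$ blocks meet at the vertex $v$, we require $n_v+c_v\ge3$, so that self-energies on external legs are amputated. The \emph{energies} of the diagram are the sums $x_v$ of the norms of the momenta entering at $v$, and the norms $k_e$ of the momenta flowing through the blocks.

It is convenient to integrate a kernel over the $2m$ directions transverse to its momentum. Each pair of directions acts as $2\pi zz'\int_\xi^\infty$. This leads to the Abel transform \cite{Helgason}, which defines a \emph{reduced kernel} $\varphi$, decaying at infinity, by
\begin{equation}
\label{eq:abel}
F(\xi)=\frac1{2\pi}\Big(-\frac{1}{2\pi}\frac{d}{d\xi}\Big)^m\varphi(\xi).
\end{equation}
The kernel $F$ then maps $z^{m+1}e^{i\bm k\cdot\bm r}\psi(z)$ to $z^{m+1}e^{i\bm k\cdot\bm r}(T_\varphi\psi)(z)$, where
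\begin{align}
(T_\varphi\psi)(z)&=\int_0^\infty dz'\int_{-\infty}^\infty\frac{dr}{2\pi zz'}\,e^{ikr}\,
\varphi\Big(\frac{z^2+z'^2+r^2}{2zz'}\Big)\psi(z')\label{eq:T1}\\
&=\int_1^\infty d\xi\,\varphi(\xi)\int_0^{2\pi}\frac{d\theta}{2\pi}\,
e^{ikz\sqrt{\xi^2-1}\sin\theta}\,\psi\big(z\xi+z\sqrt{\xi^2-1}\cos\theta\big).\label{eq:T2}
\end{align}
In the second line we parametrized the circles of constant $\xi$, for which $dz'dr=zz'\,d\xi\,d\theta$. The operator $\cD$ acts on $\varphi$ as $D=\partial_\xi(\xi^2-1)\partial_\xi$, and on $\psi$ as $\partial_zz^2\partial_z-k^2z^2$. The reduced kernel of $G_l$ is the Legendre function $Q_l(\xi)$, which equals $\frac12P_l(\xi)\,q$ plus a polynomial. Two special cases of \eqref{eq:T2} will be useful:
\begin{equation}
\label{eq:special}
T_\varphi e^{-kz}=\int_1^\infty d\xi\,\varphi(\xi)\,e^{-k\xi z},\qquad
T_\varphi z^{-\alpha}\Big|_{k=0}=z^{-\alpha}\int_1^\infty d\xi\,\varphi(\xi)P_{-\alpha}(\xi).
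\end{equation}

To evaluate a tree of blocks we choose one leaf as the root and work towards it. If $T_v$ denotes the operator of the block that leads from $v$ towards the root, the amplitude without couplings is
\begin{equation}
\label{eq:rec}
W=\int_0^\infty dz\,S_{\rm root}(z),\qquad
S_v=z^{N_v}e^{-x_vz}\prod_{v'\text{ child of }v}T_{v'}S_{v'} .
\end{equation}
Here $N_v=mn_v+(m+1)(c_v-2)$, which is a non-negative integer.

\subsection{Review of the polylogarithm toolkit}

An \emph{alphabet} is a finite set of polynomials, called letters. By a \emph{polylogarithm} we mean a finite sum of homotopy invariant iterated integrals of the forms $d\log(\text{letter})$, multiplied by rational functions whose denominators are products of letters. These functions are closed under products, derivatives and analytic continuation. The basic examples are
\begin{equation}
\sG(c_1,\dots,c_n;t)=\int_0^t\frac{dt'}{t'-c_1}\,\sG(c_2,\dots,c_n;t'),\qquad
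\sG(\underbrace{0,\dots,0}_{n};t)=\frac{\log^nt}{n!},
\end{equation}
where $n$ is the weight.

We need the following standard \emph{integration rule} \cite{Goncharov,Brown,Panzer}. Suppose that every letter has degree at most one in $t$, and let $c_i$ be the zeros in $t$, together with $0$. Form a new alphabet from the $t$-independent letters, the coefficients of $t$, and the factors of the differences $c_i-c_j$. Then:
\begin{itemize}
\item The function is a combination of terms $(t-c_i)^n\,\sG(c_{i_1},\dots,c_{i_p};t)$ with $n\in\mathbb Z$, whose coefficients are polylogarithms in the new alphabet. Near each $c_i$ and near $\infty$, it is a polynomial in the local logarithm with meromorphic coefficients.
\item It has a primitive of the same form, found by partial fractions and integration by parts.
\item A convergent integral over $t$ with end points among the $c_i$ and $\infty$ is a polylogarithm in the new alphabet, obtained in finitely many algebraic steps.
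\end{itemize}
We call a polylogarithm \emph{linear} if its letters are linear forms with rational coefficients. Differences of linear forms are linear, so the rule preserves this property.

\subsection{Example: diagrams with two vertices}

The basic diagram with two vertices is $\cW[\varphi](x,x',k)=\int_0^\infty dz\,e^{-xz}\,T_\varphi e^{-x'z}$. After inserting \eqref{eq:T2}, the integrals over $z$ and $\theta$ are elementary:
\begin{equation}
\label{eq:Wxi}
\cW[\varphi]=\int_1^\infty\frac{\varphi(\xi)\,d\xi}{\sqrt R},\qquad R=x^2+x'^2+2\xi xx'+k^2(\xi^2-1).
\end{equation}
A reduction of this kind to one integral over the invariant distance was given in \cite{McCune}. To remove the square root, we define
\begin{equation}
u=\frac{x-k}{x+k},\qquad u'=\frac{x'-k}{x'+k},\qquad
\xi=\frac{2\,(t^{-1}+uu't)}{(1-u)(1-u')}-\frac{xx'}{k^2}.
\end{equation}
Then $\sqrt R=-kt\,d\xi/dt$, and both $a$ and $b$ factorize:
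\begin{equation}
\label{eq:Wt}
\cW[\varphi]=\frac1k\int_0^1\frac{dt}{t}\,\varphi,\qquad
a=\frac{(1-ut)(1-u't)}{t(1-u)(1-u')},\qquad b=\frac{(1-t)(1-uu't)}{t(1-u)(1-u')}.
\end{equation}
For instance, a conformally coupled line has $\varphi=q/2$, and
\begin{equation}
\label{eq:tree}
k\,\cW[q]=\zeta_2+\Li_2(uu')-\Li_2(u)-\Li_2(u')
\end{equation}
is the familiar exchange of $\phi^3$ theory in AdS$_4$ \cite{AHM,Hillman,ACK}.

\section{An algorithm at all loop orders}
\label{sec:alg}

In this section we establish the following statement.

\medskip
\noindent{\bf Result 1.} {\it Let $d\ge3$ be odd. At any loop order and for any choice of invariant counterterms:
\begin{enumerate}
\item[(i)] For $\xi>1$, the kernel of a block is a polylogarithm with alphabet $\{\xi-1,\xi+1\}$.
\item[(ii)] A tree of blocks is a linear polylogarithm of its energies, taken to be generic.
\item[(iii)] For a tree with one block, the letters belong to
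\begin{equation}
\label{eq:seven}
\{\,k,\;\;x\pm k,\;\;x'\pm k,\;\;x\pm x'\,\}.
\end{equation}
\end{enumerate}}
\noindent Each step of the derivation is constructive, and together the steps form the algorithm.

\subsection{Series and parallel compositions}

Let $\cH$ be the space of polylogarithms in $\xi$ with alphabet $\{\xi\pm1\}$ that vanish as $\xi\to\infty$. By the integration rule they are $O(\xi^{-1}\log^j\xi)$ for some $j$. We say that a kernel is \emph{of type} $\cH$ if it has the form \eqref{eq:abel} for $\xi>1$ with $\varphi\in\cH$. Equivalently, $F$ is a polylogarithm in the same alphabet and $F=O(\xi^{-m-1}\log^j\xi)$. We call such a kernel \emph{mild} if $\varphi$ is at most logarithmically singular at $\xi=1$ and $F$ has no contact term. The volume element is proportional to $(ab)^mdb$, so mild kernels are locally integrable. All propagators $G_l$ are mild.

\paragraph{Ultraviolet singularities.} We first trade singularities for derivatives, as in differential renormalization \cite{FJL}. For $\varphi\in\cH$ put
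\begin{equation}
D^{-1}\varphi=-\int_\xi^\infty\frac{d\xi'}{\xi'^2-1}\int^{\xi'}d\xi''\,\varphi(\xi''),
\end{equation}
with any choice of the inner primitive. This lies in $\cH$ and solves $D(D^{-1}\varphi)=\varphi$. If $\varphi$ has a pole of order $n\ge1$ at $\xi=1$, up to logarithms, then $D^{-1}\varphi$ has one of order at most $n-1$. After $n$ steps we reach a mild kernel $\tilde F$, and $F-\cD^n\tilde F$ is supported at $X=X'$. The difference is therefore a polynomial in $\cD$ acting on $\delta=-\cD G_0$. Thus every kernel of type $\cH$ is a finite sum
\begin{equation}
\label{eq:mild}
F=\sum_j\cD^jF_j,\qquad F_j\text{ mild}.
\end{equation}

\paragraph{Parallel composition.} The product of two kernels of type $\cH$ has the required alphabet and decay. The construction above provides an extension $\cD^n\tilde F$ to $X=X'$, and every extension is of type $\cH$.

\paragraph{Series composition.} The operator $\cD$ commutes with convolution and preserves type $\cH$. By \eqref{eq:mild}, it is enough to convolve two mild kernels, with reduced kernels $\varphi_1$ and $\varphi_2$.

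To see that the convolution converges, consider $\|F\|=\int_{X'}|F(X,X')|\,(z'/z)^{d/2}$. It does not depend on $X$, so $\|F_1*F_2\|\le\|F_1\|\,\|F_2\|$. It is finite for mild kernels, by \eqref{eq:special} with $\alpha=1/2$ and $P_{-1/2}\sim\xi^{-1/2}\log\xi$. The convolution therefore has a reduced kernel $\varphi_{12}$, with $T_{\varphi_{12}}=T_{\varphi_1}T_{\varphi_2}$ and
\begin{equation}
\label{eq:L1}
\int_1^\infty|\varphi_{12}|\,\xi^{-1/2}\,d\xi<\infty .
\end{equation}

We apply the operator identity to $e^{-z}$ at $k=1$, use \eqref{eq:special}, and integrate against $e^{-xz}$ with $x>1$:
\begin{equation}
\Sigma(x)\equiv\int_1^\infty\frac{\varphi_{12}(\xi)\,d\xi}{x+\xi}=\int_1^\infty dx'\,\varphi_2(x')\,\cW[\varphi_1](x,x',1).
\end{equation}
Now we insert \eqref{eq:Wt} and replace $x'$ by $s=u't$. With $c=1/u=(x+1)/(x-1)$ this gives
\begin{equation}
\label{eq:series}
\Sigma(x)=2\int_0^1dt\int_0^t\frac{ds}{(t-s)^2}\;\varphi_1\,\varphi_2 ,
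\end{equation}
where the arguments of $\varphi_1$ and $\varphi_2$ are
\begin{equation}
a_1=\frac{(c-t)(1-s)}{(c-1)(t-s)},\quad b_1=\frac{(1-t)(c-s)}{(c-1)(t-s)},\qquad
a_2=\frac{t}{t-s},\quad b_2=\frac{s}{t-s}.
\end{equation}
Every letter of the integrand is a difference of two of the five points $0,1,c,s,t$. Applying the integration rule to $s$ and then to $t$ leaves only the letters $c$ and $c-1$. Hence $\Sigma$ is a polylogarithm with alphabet $\{x\pm1\}$. Its discontinuity
\begin{equation}
\label{eq:disc}
\varphi_{12}(\xi)=\frac{\Sigma(-\xi-i0)-\Sigma(-\xi+i0)}{2\pi i}
\end{equation}
is then a polylogarithm with alphabet $\{\xi\pm1\}$. Its expansion at infinity contains only integer powers and logarithms, so \eqref{eq:L1} forces it to vanish there, and $\varphi_{12}\in\cH$.

By induction on the number of lines, every block is of type $\cH$. This proves (i).

\subsection{Gluing blocks into trees}

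Consider first a mild kernel in \eqref{eq:Wt}. The singular points of the integrand are $t=0$, $1$, $1/u$, $1/u'$ and $1/(uu')$. Their differences are built from $u$, $u'$, $1-u'$ and
\begin{equation}
1-u=\frac{2k}{x+k},\qquad 1-uu'=\frac{2k(x+x')}{(x+k)(x'+k)},\qquad u-u'=\frac{2k(x-x')}{(x+k)(x'+k)}.
\end{equation}
So $\cW[\varphi]$ is a polylogarithm with the letters \eqref{eq:seven}.

For a general tree we run the recursion \eqref{eq:rec} on Laplace transforms $\hat\psi(w)=\int_0^\infty dz\,e^{-wz}\psi(z)$. Call $\psi$ \emph{admissible} if $\hat\psi$ is a linear polylogarithm in $w$ and the energies, and if there is a $\kappa>0$ such that
\begin{equation}
\label{eq:bound}
|\psi(z)|\le M_\alpha\,z^{-\alpha}e^{-\kappa z}\qquad\text{for every }0<\alpha<1 .
\end{equation}
The function $e^{-xz}$ is admissible for $x>0$, and multiplication by $z$ or by $e^{-xz}$ preserves admissibility. Three more operations are needed.

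\paragraph{Products.} The bound \eqref{eq:bound} is preserved, and
\begin{equation}
\label{eq:prod}
\widehat{\psi_1\psi_2}(w)=\int_{-i\infty}^{i\infty}\frac{dw'}{2\pi i}\,\hat\psi_1(w')\,\hat\psi_2(w-w').
\end{equation}
The integral converges absolutely, because both factors are square integrable along the contour. By the integration rule it is a linear polylogarithm.

\paragraph{Mild kernels.} In \eqref{eq:T1} we shift $r\to r+\frac i2|z-z'|$, which produces a factor $e^{-k|z-z'|/2}$. During the shift $b$ stays in the right half plane, and $|b|$ changes by a factor between $3/4$ and $5/4$. In that half plane $\varphi$ is holomorphic and bounded by a multiple of $\varphi_*=(1+|\log|b||)^j/(1+|b|)$. We may assume $\kappa\le k/2$. Then \eqref{eq:special} gives
\begin{equation}
|T_\varphi\psi|\le\text{const}\times z^{-\alpha}e^{-\kappa z}\int_1^\infty d\xi\,\varphi_*\,P_{-\alpha},
\end{equation}
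and the integral is finite for $0<\alpha<1$. The same bound holds for $T_\varphi e^{-wz}$ with $w>0$, whose Laplace transform is $\cW[\varphi]$. Since $T_\varphi$ is symmetric, Parseval's identity yields
\begin{equation}
\label{eq:edge}
\widehat{T_\varphi\psi}(w)=\int_{-i\infty}^{i\infty}\frac{dw'}{2\pi i}\,\cW[\varphi](w,w',k)\,\hat\psi(-w').
\end{equation}
This is again a linear polylogarithm, so $T_\varphi\psi$ is admissible.

\paragraph{Derivatives.} The singular points of $\hat\psi$ are real, because its letters are linear. Together with \eqref{eq:bound}, this shows that $\hat\psi$ is holomorphic off the ray $w\le-\kappa$. It vanishes as $w\to+\infty$, so its expansion at infinity makes it $O(|w|^{-1}\log^j|w|)$ in the cut plane. The function $-\partial_w(w\hat\psi)$, which is the transform of $z\partial_z\psi$, has the same two properties. Inverting it along the rays $w=-\kappa/2+\rho\,e^{\pm3\pi i/4}$ gives \eqref{eq:bound} for $z\partial_z\psi$, with $\kappa/2$ in place of $\kappa$. Hence $z\partial_z$ preserves admissibility, and so does $\cD$, which acts on $\hat\psi$ as $\partial_w(w^2-k^2)\partial_w$.

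\medskip
By \eqref{eq:mild}, every step of \eqref{eq:rec} is composed of these operations. The last integral is the Laplace transform of an admissible function at $w=x_{\rm root}$. This proves (ii), and it also shows that there are no infrared divergences. For a single block the recursion gives
\begin{equation}
W=(-\partial_x)^{N}(-\partial_{x'})^{N'}\sum_j\big[\partial_x(x^2-k^2)\partial_x\big]^j\,\cW[\varphi_j],
\end{equation}
where $N$ and $N'$ are the exponents of the two vertices. This proves (iii).

In summary, one builds each block from products and from \eqref{eq:series}--\eqref{eq:disc}, converts it to energies with \eqref{eq:mild} and \eqref{eq:Wt}, and glues the blocks with \eqref{eq:prod} and \eqref{eq:edge}. The integration rule evaluates every integral on the way, and no loop momentum is ever introduced.

\subsection{Example: necklaces in AdS$_4$}

From now on $m=1$ and all lines are conformally coupled, with $G\equiv G_0=1/(16\pi^2ab)$. We define the renormalized bubble by
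\begin{equation}
\label{eq:B}
B=\lim_{\epsilon\to0}\Big[\theta(b-\epsilon)\,G^2+\frac{\log\epsilon-1}{16\pi^2}\,\delta\Big].
\end{equation}
Its reduced kernel is $\beta/16\pi^2$, where
\begin{equation}
\label{eq:beta}
\beta=\frac12\int_b^\infty\frac{db'}{a'^2b'^2}=\frac1{2b}+\frac1{2a}-q=\sinh q-q .
\end{equation}
Here and below, a pole of a reduced kernel at $b=0$ is integrated by restricting to $b>\epsilon$ and dropping all powers of $\log\epsilon$.\footnote{The reduced kernel of $\theta(b-\epsilon)G^2$ is constant for $b<\epsilon$. This region cancels the $-1$ in \eqref{eq:B}.} We write the reduced kernel of the $L$-loop necklace as $\beta_L/(16\pi^2)^L$.

For necklaces, the series composition simplifies to an operation in one variable. By \eqref{eq:T1}, $T_\beta$ has the integral kernel
\begin{equation}
\label{eq:Tbeta}
\frac{e^{-k|z-z'|}}{|z-z'|}+\frac{e^{-k(z+z')}}{z+z'}-\frac{e^{-k|z-z'|}-e^{-k(z+z')}}{k\,zz'} .
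\end{equation}
We claim that for $x>k$ it acts on $e^{-xz}$ in the same way as the operator $\cB=\cB_1+\cB_2-\cB_3$ in the variable $x$, where
\begin{equation}
\begin{aligned}
\cB_1f&=\lim_{\eta\to0}\bigg[\int_{w>k,\;|w-x|>\eta}\frac{f(w)\,dw}{|w-x|}+f(x)\log\frac{\eta^2}{x^2-k^2}\bigg],\\
\cB_2f&=\int_k^\infty\frac{f(w)\,dw}{w+x},\qquad\quad
\cB_3f=\int_x^\infty\frac{2\,dw}{w^2-k^2}\int_k^wf(w')\,dw' .
\end{aligned}
\end{equation}
For the second term of \eqref{eq:Tbeta}, this follows by writing it as $\int_k^\infty dw\,e^{-w(z+z')}$. For the third, we write $e^{-xz'}/z'=\int_x^\infty dw\,e^{-wz'}$, after which the $z'$ integral gives $2(e^{-kz}-e^{-wz})/z(w^2-k^2)$.

The first term needs the cutoff. For small $\epsilon$, the excluded region in \eqref{eq:T1} is a disc of radius $2z\sqrt\epsilon$. The angular average of $\log|\cos\theta|$ is $-\log2$, so we may exclude the strip $|z-z'|<z\sqrt\epsilon$ instead. This in turn is equivalent to replacing the term by $\int_k^\Lambda dw\,e^{-w|z-z'|}$ with $\Lambda=e^{-\gamma}/(z\sqrt\epsilon)$, where $\gamma$ is Euler's constant. The $z'$ integral then gives
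\begin{equation}
\int_k^\Lambda dw\Big[\frac{e^{-xz}-e^{-wz}}{w-x}+\frac{e^{-xz}}{w+x}\Big]
\;\longrightarrow\;-e^{-xz}\big[2\gamma+\log z^2(x^2-k^2)\big]-\mathrm{P.V.}\!\int_k^\infty\frac{e^{-wz}\,dw}{w-x}.
\end{equation}
Since $\int_{x+\eta}^\infty dw\,e^{-wz}/(w-x)=-e^{-xz}(\gamma+\log\eta z)+o(1)$, this equals $\cB_1e^{-xz}$. All necklaces are therefore generated from the contact diagram:
\begin{equation}
\cW[\beta_L]=\cB^L\,\frac1{x+x'} .
\end{equation}

The operator $\cB$ is symmetric, so \eqref{eq:special} also gives $\beta_{L+1}=\cB\beta_L$ for $\xi>1$, with $k=1$ and $x=\xi$. At two loops, partial fractions give
\begin{equation}
\cB_1\frac1{2b}=\frac{2\log b-\log a}{2b},\qquad
\cB_1\frac1{2a}=\cB_2\frac1{2b}=\frac{\log a}{2a},\qquad
\cB_2\frac1{2a}=\frac{\log a}{2b}.
\end{equation}
Convolution is commutative, so the terms that involve $q$ combine into
\begin{equation}
\cB_3\Big(q-\frac1a-\frac1b\Big)=2\int_b^\infty\frac{db'}{a'b'}\,\big(b'\log a'-a'\log b'\big)=\log^2b-\log^2a .
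\end{equation}
Altogether,
\begin{equation}
\label{eq:beta2}
\beta_2=\frac{\log b}{b}+\frac{\log a}{a}+\log^2b-\log^2a .
\end{equation}
The diagram is only logarithmically divergent, so this determines it up to a multiple of the contact diagram.

\section{The two-loop four point function in AdS$_4$}
\label{sec:two}

\subsection{Extension to the vertex correction}

Besides the necklace, the four point function of $\phi^4$ theory at two loops contains the ice-cream cone. Two of its external legs meet at a vertex $X$, and the rest of the diagram is
\begin{equation}
\label{eq:V}
V_\epsilon(X)=\int_{Y,Y'}\theta\big(b(X,Y)-\epsilon\big)\,G(X,Y)\,G(X,Y')\,B(Y,Y')\,K_1(Y)\,K_2(Y').
\end{equation}
Here $K_1$ and $K_2$ are the other two legs. The subdivergence is renormalized by \eqref{eq:B}. The overall divergence is logarithmic, so a different invariant cutoff would only change the contact term. External legs enter at all three corners of a triangle, so this is not a tree of blocks. We will show that it is nevertheless equal to an exchange diagram:
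\begin{equation}
\label{eq:cone}
(16\pi^2)^2\,V_\epsilon(X)=\int_Y\theta(b-\epsilon)\,C(\xi)\,G(X,Y)\,K_1(Y)K_2(Y)+\zeta_2\,K_1(X)K_2(X)+o(1),
\end{equation}
with
\begin{equation}
\label{eq:C}
C=\xi q-2-q^2-\frac{\xi q}{ab}.
\end{equation}

It is enough to prove \eqref{eq:cone} for the position space legs $K_{\bm p}=z^2/(z^2+|\bm r-\bm p|^2)^2$, since the momentum space legs are their Fourier transforms. Both sides are AdS covariant, so we may send $\bm p_2$ to infinity, where $K_2=z^2$. In what follows, $z$ and $y$ are the radial coordinates of $X$ and $Y$.

\paragraph{The integral over $Y'$.} Write it as $zy^2\,U(X,Y)/64\pi^4$. Let $s_-=4zyb$ and $s_+=4zya$ be the squared flat distances from $X$ to $Y$ and to its mirror image. After a Weyl transformation to the flat half space, $U$ is the solution of
\begin{equation}
-\nabla_X^2U=4z\Big(\frac1{s_-}-\frac1{s_+}\Big)^2=\frac{4z}{s_-^2}+\frac{4z}{s_+^2}-\frac2y\Big(\frac1{s_-}-\frac1{s_+}\Big)
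\end{equation}
that vanishes at $z=0$ and at infinity. With $\ell_\pm=\log(s_\pm/4y^2)$ we have
\begin{equation}
\nabla^2\frac{\ell_\pm}{s_\pm}=-\frac4{s_\pm^2},\qquad
\nabla^2\frac{z\pm y}{s_\pm}=-\frac{4(z\pm y)}{s_\pm^2},\qquad
\nabla^2\ell_\pm=\frac4{s_\pm}.
\end{equation}
The first identity holds including the contact term of \eqref{eq:B}. Indeed, over a ball $s_-<s_0$, the renormalized $1/s_-^2$ and the distribution $-\frac14\nabla^2(\ell_-/s_-)$ both integrate to $\pi^2[\log(s_0/4y^2)-1]$. The solution with the right boundary conditions is thus
\begin{equation}
U=\frac{y\ell_-+z-y}{s_-}+\frac{z+y-y\ell_+}{s_+}+\frac{\ell_--\ell_+}{2y}.
\end{equation}
We use the remaining symmetry to put $X=(1,\bm 0)$. Then $\ell_+=\log(a/y)$ and $\ell_-=\ell_+-q$, so
\begin{equation}
\label{eq:U}
4U=\frac{2\beta}{y}-\frac{1+aq+\log(y/a)}{ab}.
\end{equation}

\paragraph{The angular integral over $Y$.} The key observation is that $K_1(Y)=y\,h(Y)$, where $h$ is harmonic in the flat metric. The surface of constant $b$ is a Euclidean three-sphere with center $(\xi,\bm 0)$ and radius $2\sqrt{ab}$. If $\langle\cdot\rangle$ denotes the flat average over this sphere, then for any function $f$
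\begin{equation}
\label{eq:measure}
\int_YG(X,Y)\,y^3f(Y)=\int_0^\infty db\,\langle f\rangle .
\end{equation}
Let $\bar h(c)$ be the value of $h$ at the point $(1+2c,\bm 0)$. The three averages required by \eqref{eq:U} are
\begin{equation}
\label{eq:means}
\begin{gathered}
\langle h\rangle=\bar h(b),\qquad\quad
\Big\langle\frac hy\Big\rangle=\frac1{ab}\int_0^bdc\,\bar h(c),\\
\Big\langle h\log\frac ya\Big\rangle=\frac1b\int_0^bc\,dc\,\Big[\frac{\bar h(c)}{a}-\frac{\bar h(c)-\bar h(b)}{b-c}\Big].
\end{gathered}
\end{equation}

The first is the mean value theorem. For the other two, measure the polar angle $\theta$ from the bottom of the sphere, so that $y=a(1-2\tau\cos\theta+\tau^2)$ with $\tau^2=b/a$. The functions $\chi_n=\sin(n+1)\theta/\sin\theta$ with $n\ge0$ are orthonormal on the sphere, and
\begin{equation}
\frac ay=\sum_{n\ge0}\tau^n\chi_n,\qquad\log\frac ya=-\sum_{n\ge1}\frac{\tau^n}{n}\,(\chi_n-\chi_{n-2}),
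\end{equation}
where $\chi_{-1}=0$. The axially symmetric part of $h$ is $\sum_nh_n\rho^n\chi_n/(n+1)$, with $\rho$ the distance from the center in units of the radius. Therefore
\begin{equation}
\Big\langle\frac hy\Big\rangle=\frac1a\sum_{n\ge0}\frac{h_n\tau^n}{n+1},\qquad
\Big\langle h\log\frac ya\Big\rangle=\sum_{n\ge0}\frac{h_n\tau^{n+2}}{(n+1)(n+2)}-\sum_{n\ge1}\frac{h_n\tau^n}{n(n+1)}.
\end{equation}
On the axis we have $\bar h(c)=\sum_nh_n\tau^n(1-c/b)^n$. Inserting this into \eqref{eq:means} reproduces the two sums term by term.

\paragraph{The remaining integral.} Equations \eqref{eq:U} and \eqref{eq:measure} give
\begin{equation}
(16\pi^2)^2\,V_\epsilon=\int_\epsilon^\infty db\,\bigg[2\beta\Big\langle\frac hy\Big\rangle-\frac{1+aq}{ab}\,\langle h\rangle-\frac1{ab}\Big\langle h\log\frac ya\Big\rangle\bigg].
\end{equation}
We insert \eqref{eq:means} and exchange the two integrations. This is allowed because $\bar h$ is smooth and falls off as $b^{-3}$; we omit a strip $b-c<\eta$ in order to separate the two terms of the difference quotient. For $b>\epsilon$, the coefficient of $\bar h(b)$ is
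\begin{multline}
\label{eq:coef}
\int_b^\infty\frac{2\beta(b')\,db'}{a'b'}-\frac{1+aq}{ab}-b\int_b^\infty\frac{db'}{a'^2b'^2}\\
+\lim_{\eta\to0}\bigg[\int_{b+\eta}^\infty\frac{b\,db'}{a'b'^2(b'-b)}-\frac1{ab^2}\int_0^{b-\eta}\frac{c\,dc}{b-c}\bigg].
\end{multline}
Using $dq=-db/ab$ and \eqref{eq:beta}, the two integrals in the first line are $1/ab-q^2$ and $2\beta$. As $\eta\to0$, the two terms in the bracket become
\begin{equation}
\frac{\log(b/\eta)}{ab}+\frac{bq}{a}-\frac1b\qquad\text{and}\qquad\frac{\log(b/\eta)-1}{ab},
\end{equation}
and their difference is $(bq-1)/a$. The coefficient is therefore
\begin{equation}
-q^2-\frac qb-2b\beta+\frac{bq-1}{a}=C .
\end{equation}

For $b<\epsilon$, only the three $b'$ integrals of \eqref{eq:coef} are present, each with lower limit $\epsilon$. Each term has a fixed sign, and their integrals over $0<b<\epsilon$ tend to $1$, to $0$, and to
\begin{equation}
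\int_0^1s\,ds\int_1^\infty\frac{dt}{t^2(t-s)}=\sum_{n\ge2}\frac1{n^2}=\zeta_2-1 .
\end{equation}
We conclude that $(16\pi^2)^2V_\epsilon=\int_\epsilon^\infty db\,C\,\bar h(b)+\zeta_2\,\bar h(0)+o(1)$. Since $K_1K_2=y^3h$, equation \eqref{eq:measure} and the mean value theorem identify this with the right-hand side of \eqref{eq:cone}, which completes the proof.

\medskip
The renormalized cone is thus the exchange of the kernel $CG/(16\pi^2)^2$. Its reduced kernel is $\iota/(16\pi^2)^2$ with $\iota=\frac12\int_0^qC\,dq$. Writing $C=q\coth\frac q2-2-q^2-2q\sinh q$, we find
\begin{equation}
\label{eq:iota}
\iota=\frac{1-q}{2b}+\frac{1+q}{2a}-2q+\frac{q^2}{4}+\Li_2\Big(\frac1a\Big)-\frac{q^3}{6},
\end{equation}
which belongs to $\cH$.

\subsection{The complete amplitude}

We take the interaction $\lambda\phi^4/4!$ and set $g=\lambda/16\pi^2$. The mass counterterm is chosen to keep $\Delta=2$. It removes the tadpoles, and self-energies on external legs then only rescale the boundary operator. What remains in each channel is the bubble with symmetry factor $1/2$, the necklace with factor $1/4$, and two orientations of the cone with factor $1/2$ each. The two orientations are equal, because \eqref{eq:Wxi} is symmetric in $x$ and $x'$.

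To write the answer, we introduce the one-forms
\begin{equation}
\begin{gathered}
\omega_0=\frac{dt}{t},\qquad\omega_+=d\log\frac{1-uu't}{1-t},\qquad\omega_-=d\log\frac{1-u't}{1-ut},\\
\omega_a=d\log\frac{(1-ut)(1-u't)}{t},\qquad\omega_b=d\log\frac{(1-t)(1-uu't)}{t},\qquad\omega_q=\omega_a-\omega_b .
\end{gathered}
\end{equation}
Let $[i_1\dots i_n]$ be the integral of $\omega_{i_1}(t_1)\cdots\omega_{i_n}(t_n)$ over $1>t_1>\dots>t_n>0$. Each form is a sum of terms $\pm dt/(t-c)$. A bracket is thus an explicit signed sum of the functions $\sG(c_1,\dots,c_n;1)$, with $c_i\in\{0,1,1/u,1/u',1/(uu')\}$. Words that end in $0$ or begin with $1$ are defined through the shuffle product, with
\begin{equation}
\sG(0;1)\to\log\frac{4k^2}{(x+k)(x'+k)},\qquad\sG(1;1)\to\log\frac{2k}{x+x'} .
\end{equation}
The first assignment makes the primitives of $\omega_a$ and $\omega_b$ equal to $\log a$ and $\log b$. The second implements our subtraction, because $b=\epsilon$ corresponds to $1-t\simeq2k\epsilon/(x+x')$.

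It remains to insert \eqref{eq:beta}, \eqref{eq:beta2} and \eqref{eq:iota} into \eqref{eq:Wt}. For this we only need
\begin{equation}
\frac{dt}{2b\,t}=\frac{k\,\omega_+}{x+x'},\qquad\frac{dt}{2a\,t}=\frac{k\,\omega_-}{x-x'},\qquad
d\Big[\frac{q^2}4+\Li_2\Big(\frac1a\Big)\Big]=-\frac q2\,(\omega_a+\omega_b).
\end{equation}

\medskip
\noindent{\bf Result 2.} {\it Up to a redefinition of $\lambda$, the renormalized connected four point function of conformally coupled $\phi^4$ theory in AdS$_4$ with $\Delta=2$ is
\begin{equation}
\label{eq:W4}
W_4=-\lambda\bigg\{\frac1{k_1+k_2+k_3+k_4}-\frac g2\sum\cW[\beta]+g^2\sum\Big(\frac14\cW[\beta_2]+\cW[\iota]\Big)+O(g^3)\bigg\}.
\end{equation}
The sums run over $(x,x',k)=(k_1+k_2,\,k_3+k_4,\,|\bm k_1+\bm k_2|)$ and the two other channels, and
\begin{align}
\cW[\beta]&=\frac{[+]}{x+x'}+\frac{[-]}{x-x'}-\frac{[0\,q]}{k},\label{eq:Wbub}\\
\cW[\beta_2]&=\frac{2\,[+\,b]}{x+x'}+\frac{2\,[-\,a]}{x-x'}+\frac{2\,[0\,b\,b]-2\,[0\,a\,a]}{k},\\
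\cW[\iota]&=\frac{[+]-[+\,q]}{x+x'}+\frac{[-]+[-\,q]}{x-x'}
-\frac{2\,[0\,q]+\frac12[0\,a\,q]+\frac12[0\,b\,q]+[0\,q\,q\,q]}{k}.\label{eq:Wcone}
\end{align}}

Each channel involves only the letters \eqref{eq:seven}. The pole at $x=x'$ is spurious, because $\omega_-$ vanishes there. At one loop, $[0\,q]$ is the right-hand side of \eqref{eq:tree}, while
\begin{equation}
[+]=\log\frac{(x+x')^2}{(x+k)(x'+k)},\qquad[-]=\log\frac{x+k}{x'+k}.
\end{equation}
Up to normalization, these logarithms agree with those in the bubble of \cite{ACK} once its hard cutoff is replaced by $(x+x')/2$. The weight four term comes from the cone alone. For example, at $x=x'=k$ we have $a=1/t$ and $q=-\log(1-t)$, so that
\begin{equation}
k\,\cW[\beta]=\tfrac12-\zeta_2,\qquad k\,\cW[\beta_2]=1+\zeta_2,\qquad
k\,\cW[\iota]=1-2\zeta_2+\tfrac32\zeta_3-\zeta_4 .
\end{equation}

We end with two physical consistency checks, which the derivation does not rely on. The first probes short distances. Absorbing all separations below some small $b$ into the contact vertex defines a running coupling $g(b)$. The poles of \eqref{eq:beta}, \eqref{eq:beta2} and \eqref{eq:iota}, summed over channels, give
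\begin{equation}
\frac{dg(b)}{d\log b}=-\frac32g^2+\Big(\frac92\log b+3\Big)g^3=-\frac32\,g(b)^2+3\,g(b)^3+O(g^4).
\end{equation}
In terms of the mass scale $b^{-1/2}$, the flow is $3g^2-6g^3$. The amputated self-energies add the standard term $4\gamma_\phi g=g^3/3$, and we recover the two-loop beta function $3g^2-\frac{17}{3}g^3$ \cite{KSF}.

The second check probes long distances, where the bubble and the cone both propagate the lowest two-particle state. From \eqref{eq:C} we find $ab\,C\to-17/6$. This number should be the matrix element of the crossed channel bubble $16\pi^2B$ in that state, divided by the matrix element of $\delta$. The density of the state is $K_{\bm 0}K_\infty$, which is $z^3$ times a harmonic function. Using the mean value theorem and $\int d^3r\,\xi\,(1+r^2)^{-2}(\xi^2+r^2)^{-2}=\pi^2/8a^3$, the ratio is indeed
\begin{equation}
\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\frac{db}{a^4\,b}+\log\epsilon-1\Big]=-\frac{17}{6}.
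\end{equation}

\section{Conclusion}

We have shown that trees of series-parallel blocks in even-dimensional AdS are multiple polylogarithms at every loop order, and we have given an algorithm that evaluates them while preserving the isometries. By reducing the ice-cream cone to an exchange diagram, we also obtained the full two-loop four point function of $\phi^4$ theory in AdS$_4$.

Our argument needs odd $d$, since the Abel transform is otherwise a fractional integral, and it uses conformally coupled external legs. Some restriction on the topology is unavoidable, because the one-loop box is already not polylogarithmic \cite{MS}. Diagrams with one external leg at each of four vertices enter the $\phi^4$ four point function at three loops, and our method does not evaluate them.

Several questions suggest themselves. The identity \eqref{eq:cone} may have an analog for triangles whose sides are arbitrary blocks. The kernels \eqref{eq:beta2} and \eqref{eq:iota} contain the two-loop anomalous dimensions of the double-trace operators, and it would be useful to extract them. Finally, a version with the boundary condition $\Delta=1$ would give access to de Sitter in-in correlators.

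\end{document}
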